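\documentclass{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\SSets}{\mathcal{SS}ets}
\newcommand{\SSetst}{\mathcal{SS}ets^{\T}}
\newcommand{\LSSetst}{\mathcal{LSS}ets^{\T}}
\newcommand{\Algt}{\mathcal{A}lg^{\T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\colim}{colim}

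\title[Rigidification by flatness]
{Rigidification of algebras over multi-sorted theories by flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Badzioch and Bergner that the
model categories of strict and of homotopy algebras over a
multi-sorted algebraic theory are Quillen equivalent. We observe that
the map from a diagram to its strictification is obtained by tensoring
the Segal map of the diagram with a fixed functor. For a degreewise
free homotopy algebra the Segal map is a weak equivalence between flat
presheaves, so it remains a weak equivalence after tensoring.
Localization is needed only to restate this fact as a Quillen
equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Many kinds of algebraic structure can be described as
product-preserving functors on a small category $\T$, called an
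algebraic theory (Lawvere \cite{law}). If the elements are allowed to
be of several sorts, the examples include operads and categories with
a fixed set of objects, as well as groups and rings. For a functor $X$
from $\T$ to simplicial sets, preservation of products is a condition
on the \emph{Segal maps}
\[ X(t_1\times\cdots\times t_k)\longrightarrow
   X(t_1)\times\cdots\times X(t_k). \]
One calls $X$ a \emph{strict $\T$--algebra} if they are isomorphisms
and a \emph{homotopy $\T$--algebra} if they are weak equivalences. The
following theorem was proved by Badzioch for theories with one sort
and by Bergner in general.

\begin{theorem}[{\cite[1.3]{bad}, \cite[1.2]{berg}}]\label{first}
Let $\T$ be a multi-sorted algebraic theory. Every homotopy
$\T$--algebra is connected to a strict $\T$--algebra by a zigzag of
objectwise weak equivalences.
\end{theorem}

Both authors obtain it from a stronger result, a Quillen equivalence
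between strict algebras and a localization of the category of all
functors $\T\to\SSets$ (Theorem \ref{second} below). In this paper we
give a simpler proof of both statements.

The difficulty lies in the unit map $\eta\colon X\to KX$, where $K$ is
left adjoint to the inclusion of the strict algebras. A simplex of
$KX(s)$ is a formal expression $f(x_1,\ldots,x_k)$, taken modulo
substitution, with $f\colon t_1\times\cdots\times t_k\to s$ and
$x_i\in X(t_i)$. Our starting point is that $X(s)$ has a description
of the same shape: its simplices are the formal expressions $f(x)$
with $x\in X(t_1\times\cdots\times t_k)$, modulo the same rule. Thus
$X(s)$ and $KX(s)$ are tensor products with one and the same functor
$M_s$, and
\[ \eta_X(s)\;=\;(\text{Segal map of }X)\otimes M_s \]
(Proposition \ref{unit}). We then argue as in homological algebra,
where a quasi-isomorphism between bounded below complexes of flat
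modules survives tensoring with any module. When $X$ is degreewise
free, the source and target of the Segal map are flat. If $X$ is also
a homotopy algebra, it follows that $\eta_X$ is an objectwise weak
equivalence (Lemma \ref{key}).

The proofs of Badzioch \cite[6.5]{bad} and Bergner
\cite[Section 5]{berg} work inside the localized model category. They
show that $\eta_X$ is a local equivalence for more and more general
cofibrant $X$, by commuting function complexes with homotopy colimits,
and for this they bring in a second model structure on diagrams.
Rosick\'y \cite[3.3]{ros} extends this method to enriched limit
theories, using weighted colimits and enriched localizations. Lurie
\cite[5.5.9.2]{htt} proves an $\infty$--categorical form of the
theorem by showing that the inclusion of strict algebras preserves
sifted homotopy colimits. Our argument needs no homotopy limits or
colimits and no closure properties of local equivalences under
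colimits. In particular, Theorem \ref{first} is proved without
localizing and without a model structure on algebras. The same formula
for $\eta$ also replaces the transfinite construction of $K$ in
\cite[5.6]{berg}.

The individual ingredients are old. Resolving by coproducts of
representable functors, and passing to finite coproducts by a filtered
colimit, goes back in this context to \cite{bad}. Our formula for $K$
is a product-preserving left Kan extension of the kind studied by
Borceux and Day \cite{bd}. Lemma \ref{balance} is the usual argument
for balancing Tor; see Hirschhorn \cite[18.4]{hirsch} and Rezk
\cite[Section 8]{rezk} for related invariance results. Rectifying a
weakly product-preserving diagram by feeding its Segal map into a bar
construction is an idea of May and Thomason \cite{mt}, and completions
of the indexing category are used in \cite[Section 4]{ros}. What we
have not found in the literature is the deduction of the
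rigidification theorem from the formula for $\eta$ displayed above.

We use the following standard facts about simplicial sets.
\begin{itemize}
\item[(W1)] Weak equivalences are closed under coproducts, finite
products, retracts and filtered colimits.
\item[(W2)] A map of bisimplicial sets which is a weak equivalence on
each row induces a weak equivalence of diagonals
(Goerss and Jardine \cite[IV.1.7]{gj}).
\end{itemize}

We begin with the definitions in Section \ref{theories}. In Section
\ref{tensors} we discuss flatness and prove the formula for $\eta$.
Section \ref{models} recalls the model structures which appear in the
statement of the main theorem, and Section \ref{rigid} contains its
proof.

\section{Multi-sorted algebraic theories}\label{theories}

\begin{definition}[{\cite[3.1]{berg}}]
Let $S$ be a set. An \emph{$S$--sorted theory} is a small category
$\T$ with one object for each finite multiset
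$\langle\alpha_1,\ldots,\alpha_k\rangle$ of elements of $S$, where
$k\geq0$, this object being given as a product
$T_{\alpha_1}\times\cdots\times T_{\alpha_k}$. We refer to the objects
$T_\alpha$, for $\alpha\in S$, as the \emph{sorts}.
\end{definition}

We fix such a theory $\T$. It has all finite products.

\begin{notation}
We write $\SSetst$ for the category of \emph{diagrams}
$X\colon\T\to\SSets$, and $X_n$ for the set-valued diagram of
$n$--simplices of $X$. Sets are regarded as discrete simplicial sets.
For an object $t$ of $\T$ we put $h^t=\Hom_{\T}(t,-)$. If $Y$ is
set-valued, the function complex $\Map(Y,X)$ is the simplicial set
$[n]\mapsto\Hom(Y,X_n)$, so that $\Map(h^t,X)=X(t)$.
\end{notation}

\begin{definition}
A diagram $X$ is a \emph{strict $\T$--algebra} if, for every list
$t_1,\ldots,t_k$ of sorts with $k\geq0$, the Segal map
$X(\prod_i t_i)\to\prod_i X(t_i)$ is an isomorphism. It is a
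\emph{homotopy $\T$--algebra} if these maps are weak equivalences. The
strict algebras form a full subcategory $\Algt$ of $\SSetst$, with
inclusion functor $J$.
\end{definition}

Either condition then holds for all lists of objects of $\T$: write
each object as a product of sorts, and use (W1) and two-out-of-three.
For the same reasons, a diagram which is objectwise weakly equivalent
to a homotopy algebra is a homotopy algebra. Each $h^t$ is a strict
algebra.

We now assemble the Segal maps into one map of presheaves. To a finite
list $t_1,\ldots,t_k$ of objects of $\T$ we associate the map
\[ p_F\colon\; F=h^{t_1}\amalg\cdots\amalg h^{t_k}
   \longrightarrow \Fb=h^{t_1\times\cdots\times t_k} \]
induced by the projections; for $k=1$ it is the identity. The map
$\Map(p_F,X)$ is the Segal map of $X$ for this list. Hence
\begin{equation}\label{univ}
p_F^*\colon\Hom(\Fb,A)\longrightarrow\Hom(F,A)
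\quad\text{is bijective for every strict algebra }A.
\end{equation}
Let $\F$ be the small category of these finite coproducts $F$, one for
each list, with all natural transformations as morphisms. Since each
$\Fb$ is a strict algebra, \eqref{univ} makes $F\mapsto\Fb$ into a
functor on $\F$ for which $p_F$ is natural.

\begin{definition}
For a diagram $X$, define presheaves
$X^{\ins},X^{\out}\colon\F^{\op}\to\SSets$ by taking the product
inside or outside $X$:
\begin{align*}
X^{\ins}(F)&=\Map(\Fb,X)=X(t_1\times\cdots\times t_k),\\
X^{\out}(F)&=\Map(F,X)=X(t_1)\times\cdots\times X(t_k).
\end{align*}
The maps $p_F$ induce the \emph{Segal map}
$\sigma_X\colon X^{\ins}\to X^{\out}$.
\end{definition}

Thus $X$ is a homotopy algebra exactly when $\sigma_X$ is an
objectwise weak equivalence. Both constructions are performed one
simplicial degree at a time.

\begin{lemma}\label{inout}
\leavevmode
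\begin{enumerate}
\item The functor $X\mapsto X^{\out}$ preserves filtered colimits and
takes each object $G$ of $\F$ to the representable presheaf
$\Hom_{\F}(-,G)$.
\item The functor $X\mapsto X^{\ins}$ preserves all colimits and takes
$h^t$ to the representable presheaf $\Hom_{\F}(-,h^t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colimits of diagrams are formed objectwise, and filtered colimits
commute with finite products. The equality $G^{\out}=\Hom_{\F}(-,G)$
holds by definition, and $(h^t)^{\ins}\cong(h^t)^{\out}$ because $h^t$
is a strict algebra.
\end{proof}

\section{Tensor products of diagrams}\label{tensors}

Let $\C$ be a small category. The \emph{tensor product} of
$W\colon\C^{\op}\to\SSets$ and $M\colon\C\to\SSets$ is the simplicial
set
\[ W\otimes M=\Bigl(\,\coprod_{c\in\C}W(c)\times M(c)\Bigr)
   \Big/\,(u^*w,m)\sim(w,u_*m), \]
where $u$ runs over the morphisms of $\C$. We write $[w,m]$ for the
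class of $(w,m)$. The tensor product preserves colimits in each
variable, and Yoneda's Lemma gives
\begin{equation}\label{yoneda}
\Hom_{\C}(-,c)\otimes M\cong M(c),\qquad
W\otimes\Hom_{\C}(c,-)\cong W(c).
\end{equation}

\begin{definition}
The presheaf $W$ is \emph{flat} if $W\otimes-$ takes objectwise weak
equivalences to weak equivalences. It is \emph{degreewise free} if
each $W_n$ is a coproduct of representable functors. We use the same
terms for covariant functors, regarded as presheaves on $\C^{\op}$.
\end{definition}

Every $M\colon\C\to\SSets$ has a degreewise free resolution. Indeed,
the small object argument, applied to the maps
\begin{equation}\label{cells}
\partial\Delta[k]\times\Hom_{\C}(c,-)\longrightarrow
\Delta[k]\times\Hom_{\C}(c,-),
\end{equation}
gives an objectwise acyclic fibration $QM\to M$ in which $QM$ is built
from the empty diagram by attaching cells \eqref{cells}. In each
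simplicial degree, attaching a cell adds disjoint copies of
$\Hom_{\C}(c,-)$, so $QM$ is degreewise free.

\begin{lemma}\label{flat}
If each $W_n$ is a coproduct or a filtered colimit of representable
presheaves, then $W$ is flat.
\end{lemma}

\begin{proof}
Representable presheaves are flat by \eqref{yoneda}, so each $W_n$ is
flat by (W1). Now $W\otimes M$ is the diagonal of the bisimplicial set
with rows $W_n\otimes M$, and we apply (W2).
\end{proof}

\begin{lemma}\label{balance}
If $W\to W'$ is an objectwise weak equivalence between flat
presheaves, then $W\otimes M\to W'\otimes M$ is a weak equivalence for
every $M$.
\end{lemma}

\begin{proof}
In the square
\[ \begin{CD}
W\otimes QM @>>> W'\otimes QM\\
@VVV @VVV\\
W\otimes M @>>> W'\otimes M
\end{CD} \]
the vertical maps are weak equivalences because $W$ and $W'$ are flat.
The top map is one because $QM$ is flat, by Lemma \ref{flat} for
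$\C^{\op}$.
\end{proof}

We now take $\C=\F$. For an object $s$ of $\T$, let $M_s$ be the
set-valued functor on $\F$ given by
\[ M_s(F)=\Fb(s)=\Hom_{\T}(t_1\times\cdots\times t_k,\,s). \]
For a diagram $X$ we define a diagram $KX$ and a map
$\eta_X\colon X\to KX$ by
\[ KX(s)=X^{\out}\otimes M_s,\qquad \eta_X(x)=[x,\id_s], \]
where $x$ lies in $X(s)=X^{\out}(h^s)$ and $\id_s$ lies in $M_s(h^s)$.

\begin{prop}\label{unit}
\leavevmode
\begin{enumerate}
\item The functor $K$ takes values in $\Algt$ and is left adjoint to
$J$, with unit $\eta$.
\item The map $\eta_X(s)$ is the composite
\[ X(s)\xrightarrow{\ \lambda\ }X^{\ins}\otimes M_s
   \xrightarrow{\ \sigma_X\otimes M_s\ }X^{\out}\otimes M_s, \]
where $\lambda(x)=[x,\id_s]$, and $\lambda$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
All the constructions are natural and degreewise, so we may assume
that the diagrams are set-valued.

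(1) The category of elements of $X^{\out}$ is the category $\F/X$ of
maps $F\to X$. So $KX=\colim_{\F/X}\Fb$. Similarly
$X=\colim_{\F/X}F$, by \eqref{yoneda} and the equality
$F(s)=\Hom_{\F}(h^s,F)$. In these terms $\eta_X$ is the colimit of the
maps $p_F$. The category $\F/X$ has finite coproducts, so it is
connected and its diagonal functor is final, being a right adjoint.
Colimits of sets over $\F/X$ therefore commute with finite products,
and so $KX$ is a strict algebra. For any strict algebra $A$,
\eqref{univ} shows that composition with $\eta_X$ is a bijection
\[ \Hom(KX,A)=\lim\Hom(\Fb,A)\cong\lim\Hom(F,A)=\Hom(X,A). \]

(2) The factorization holds because $\sigma_X$ is the identity at the
object $h^s$. By Lemma \ref{inout}(2), the source and target of
$\lambda$ preserve colimits in $X$, so it suffices to show that
$\lambda$ is an isomorphism when $X=h^t$. In that case the same lemma
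and \eqref{yoneda} identify $X^{\ins}\otimes M_s$ with
$M_s(h^t)=h^t(s)$, and $\lambda$ with the identity.
\end{proof}

\section{Model category structures}\label{models}

Here we recall the two model categories to be compared. Nothing in
this section is new, and it is not needed for Theorem \ref{first}.

The \emph{projective} model structure on $\SSetst$ has objectwise weak
equivalences and fibrations. It is cofibrantly generated, with the
maps \eqref{cells} as generating cofibrations and the corresponding
horn inclusions as generating acyclic cofibrations, and it is
simplicial, left proper and cellular
\cite[11.6.1, 11.7.3, 13.1.14, 12.1.5]{hirsch}.

A map of strict algebras is a weak equivalence or fibration at each
sort if and only if it is so at every object of $\T$. The following
model structure is therefore the one of \cite[4.7]{berg}. We include
Quillen's argument for completeness.

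\begin{theorem}[{Quillen \cite[II.4]{quillen}}]\label{algmodel}
There is a model structure on $\Algt$ whose weak equivalences and
fibrations are the objectwise ones.
\end{theorem}

\begin{proof}
Being reflective in $\SSetst$, the category $\Algt$ has all limits and
colimits. Its filtered colimits are objectwise, so $K$ takes the
domains of the generating maps to finitely presentable objects. By
Kan's transfer theorem \cite[11.3.2]{hirsch}, it remains to show that
a map $j\colon A\to B$ of strict algebras with the left lifting
property for objectwise fibrations is a weak equivalence.

Let $r\colon\id\to R$ be the fibrant replacement $\Ex^\infty$, applied
objectwise. It preserves finite products, and hence strict algebras.
Lifting against $RA\to *$ gives $u\colon B\to RA$ with $uj=r_A$.
Lifting against $(RB)^{\Delta[1]}\to RB\times RB$ extends the constant
homotopy of $r_Bj$ to a homotopy from $(Rj)u$ to $r_B$. So $uj$ and
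$(Rj)u$ are both weak equivalences, and hence so are $u$ and $j$.
\end{proof}

The second model category is a left Bousfield localization. We need
only the following general facts.

\begin{theorem}[{\cite[4.1.1, 3.1.5, 3.2.13, 3.3.18]{hirsch}}]
\label{loc}
Let $\M$ be a left proper cellular model category and $P$ a set of
maps between cofibrant objects. There is a model structure $L_P\M$
with the same cofibrations as $\M$, whose weak equivalences are the
$P$--local equivalences and whose fibrant objects are the $P$--local
objects. Moreover:
\begin{enumerate}
\item A map between $P$--local objects is a $P$--local equivalence if
and only if it is a weak equivalence in $\M$.
\item A left Quillen functor $\M\to\N$ which takes the maps of $P$ to
weak equivalences is also a left Quillen functor $L_P\M\to\N$.
\end{enumerate}
\end{theorem}

Let $P$ be the set of maps $p_F$ associated to lists of sorts. As in
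\cite{berg}, we denote by $\LSSetst$ the localization of the
projective structure with respect to $P$. The diagrams $F$ and $\Fb$
are cofibrant, so a diagram $X$ is $P$--local precisely when it is
objectwise fibrant and the maps $\Map(p_F,X)$, for $p_F\in P$, are
weak equivalences. These are Segal maps. Thus the fibrant objects of
$\LSSetst$ are the objectwise fibrant homotopy algebras.

\section{Rigidification of algebras over multi-sorted theories}
\label{rigid}

We can now state the main theorem.

\begin{theorem}[{Bergner \cite[5.1]{berg}}]\label{second}
For every multi-sorted theory $\T$, the adjoint pair
\[ K\colon\LSSetst\rightleftarrows\Algt\,\colon J \]
is a Quillen equivalence.
\end{theorem}

Both this theorem and Theorem \ref{first} follow from one lemma.

\begin{lemma}\label{key}
If $X$ is a degreewise free homotopy algebra, then
$\eta_X\colon X\to KX$ is an objectwise weak equivalence.
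\end{lemma}

\begin{proof}
Each $X_n$ is a coproduct of diagrams $h^t$, and hence is the filtered
colimit of its finite subcoproducts. By Lemma \ref{inout},
$X_n^{\ins}$ is a coproduct of representable presheaves and
$X_n^{\out}$ is a filtered colimit of representable presheaves. So
$X^{\ins}$ and $X^{\out}$ are flat, by Lemma \ref{flat}. The Segal map
$\sigma_X$ between them is an objectwise weak equivalence by
hypothesis. By Lemma \ref{balance}, $\sigma_X\otimes M_s$ is a weak
equivalence for every $s$, and by Proposition \ref{unit}(2) this map
is isomorphic to $\eta_X(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
If $X$ is a homotopy algebra, then so is its degreewise free
resolution $QX$. By Lemma \ref{key}, the required zigzag is
\[ X\longleftarrow QX\longrightarrow KQX. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The functor $J$ preserves objectwise fibrations and weak equivalences,
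so $K$ is left Quillen for the projective structure. Each $Kp_F$ is an
isomorphism by \eqref{univ}. By Theorem \ref{loc}(2), $K$ is left
Quillen on $\LSSetst$.

Let $X$ be cofibrant in $\LSSetst$, let $A$ be fibrant in $\Algt$, and
let $f\colon X\to JA$ have adjoint $g\colon KX\to A$. We must show
that $f$ is a $P$--local equivalence if and only if $g$ is a weak
equivalence.

Choose an acyclic cofibration $j\colon X\to X'$ in $\LSSetst$ with
$X'$ fibrant. Since $JA$ is fibrant, $f=f'j$ for some
$f'\colon X'\to JA$, and then $g=g'\circ Kj$, where $g'$ is adjoint to
$f'$. As $j$ and $Kj$ are weak equivalences in their respective model
categories, we may replace $f$ by $f'$. That is, we may assume that
$X$ is fibrant as well as cofibrant.

Now $X$ is a homotopy algebra. Being cofibrant, it is a retract of
$QX$, so $\eta_X$ is a retract of $\eta_{QX}$ and is an objectwise
weak equivalence by Lemma \ref{key}. Since $f=Jg\circ\eta_X$, the map
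$g$ is a weak equivalence if and only if $f$ is an objectwise weak
equivalence. By Theorem \ref{loc}(1), this holds if and only if $f$ is
a $P$--local equivalence.
\end{proof}

\end{document}
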